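\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A direct proof of a minimality criterion for cavities]{A direct proof of the second order minimality criterion\\ for cavities in elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

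\begin{abstract}
Capriani, Julin and Pisante proved that a critical cavity in a planar elastic body is a strict local minimizer, with a quadratic estimate, whenever its second variation is positive. We give a short proof of this theorem which uses no regularity theory. Each competitor is compared with an explicit semiconcave envelope.
\end{abstract}
\maketitle

\section{Introduction}

The free surface of a stressed solid can release elastic energy by becoming rough, at the price of a larger surface energy. The resulting instability was described by Asaro and Tiller \cite{AT} and by Grinfeld \cite{Gr}, and it affects both strained films and cavities. Since a competing surface may have cusps and cracks, it is not obvious that an equilibrium which passes the second variation test is a local minimizer.

For films this was proved by Fusco and Morini \cite{FM}, whose method was extended by Bonacini \cite{Bo1,Bo2}. For cavities it was proved, in quantitative form, by Capriani, Julin and Pisante \cite{CJP}, in the setting introduced by Fonseca, Fusco, Leoni and Millot \cite{FFLMi}. There the cavity is a compact starshaped subset $F$ of a disk $B_{R_0}$, its area is prescribed, and the displacement $u$ is given outside the disk. The energy is
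\[
\F(F,u)=\int_{B_{R_0}\setminus F}Q(E(u))\,dz+\Ha^1(\Gamma_F)+2\Ha^1(\Sigma_F),
\]
where $\Sigma_F$ is the part of $\partial F$ made of cracks and $\Gamma_F$ is the rest. The main theorem of \cite{CJP} states that if $(F,u)$ is smooth and critical and has positive second variation, then
\begin{equation}\label{intro}
\F(G,v)>\F(F,u)+c\,|G\Delta F|^2
\end{equation}
for all admissible $(G,v)$ such that $G\neq F$, $|G|=|F|$, and $\partial G$ is close to $\partial F$ in the Hausdorff distance.

The proof in \cite{CJP}, which is the only one we know of, has two parts. Minimality in a $C^{1,1}$-neighborhood is obtained by computing the second variation at noncritical shapes and proving its continuity, by means of elliptic estimates in fractional Sobolev spaces. Then, following \cite{FM,CL,AFM}, a sequence violating \eqref{intro} is replaced by minimizers of penalized obstacle problems. These are shown to be Lipschitz, then $C^{1,\alpha}$, and finally to converge in $C^{1,1}$. This requires decay and Schauder estimates for the Lam\'e system and the theory of quasiminimizers of the perimeter.

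In this paper we prove \eqref{intro}, under the same hypotheses, from two direct estimates (see Theorem \ref{main}). The first is that minimality already holds in a \emph{Lipschitz} neighborhood of $F$. To see this we extend $u$ smoothly into the cavity, expand the energy around it, and complete a square. The second is that every competitor $G$ is contained in a set $\widehat G$ of this neighborhood whose surface energy is smaller by at least a large multiple of $|\widehat G\setminus G|$. The boundary of $\widehat G$ is an envelope of parabolas. Enlarging the cavity cannot increase the elastic energy, and the gain in length pays for the excess area, so the theorem follows. Apart from one-dimensional calculus we use only Korn's inequality and standard facts on $H^1$. No result of \cite{CJP} is used.

Several of the ideas have earlier sources. Second order expansions under Lipschitz perturbations with a remainder controlled in $H^1$ go back to Fuglede \cite{Fu} for the perimeter. Dambrine and Lamboley \cite{DL} developed such expansions systematically, treating energies governed by a PDE in $W^{2,p}$-neighborhoods, and we follow them in handling the volume constraint with a multiplier and a penalty. The compactness argument of Lemma \ref{coercive} is the usual one, found in \cite{FM,CJP,AFM,DL}. The closest antecedent of our second estimate is the ball condition of Chambolle and Larsen \cite{ChL}, also used in \cite{FFLMo,FFLMi,FM,CJP}. In those papers, filling a narrow part of the solid up to a strongly curved arc shows that a \emph{minimizer} has no such parts, which is the first step of a regularity proof. Here the filling is done everywhere at once on an \emph{arbitrary} competitor, and the first estimate makes any further regularity unnecessary. For the perimeter alone, a different way of avoiding regularity theory, based on calibrations and slicing, was recently found by Hensel and Laux \cite{HL}.

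The paper is organized as follows. Section \ref{sec:prel} describes the model. In Section \ref{sec:second} we expand the local part of the energy and show that the second variation is coercive. Section \ref{sec:lip} contains the first estimate. Section \ref{sec:loc} contains the second one and the proof of the theorem.

\section{Preliminaries}\label{sec:prel}

In this section we recall the setting of \cite{FFLMi,CJP}. We put $\sigma(\theta)=(\cos\theta,\sin\theta)$ and denote derivatives in $\theta$ by primes. The subscript $\#$ indicates $2\pi$-periodic functions. Their norms and integrals are taken over one period, and $\norm{\psi}_{W^{1,\infty}}=\norm{\psi}_\infty+\norm{\psi'}_\infty$.

Let $BV_\#(\R)$ be the class of upper semicontinuous periodic functions $g:\R\to[0,R_0]$ with finite pointwise variation on $[0,2\pi]$. The one-sided limits of such a function satisfy $g(\theta\pm)\le g(\theta)$. We call $g^+(\theta)$ the larger of the two and $g^-(\theta)$ the smaller. The cavity, the solid, the graph and the cracks are
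\begin{align*}
F_g&=\{r\sigma(\theta): 0\le r\le g(\theta)\}, &
\Omega_g&=B_{R_0}\setminus F_g,\\
\Gamma_g&=\{r\sigma(\theta): g^-(\theta)\le r\le g^+(\theta)\}, &
\Sigma_g&=\overline{\{r\sigma(\theta): g^+(\theta)<r<g(\theta)\}}.
\end{align*}
Thus $|F_g|=\frac12\int g^2\,d\theta=\pi R_0^2-|\Omega_g|$. Given a smooth datum $u_0$ on $\R^2\setminus B_{R_0}$, the admissible pairs and their energy are
\begin{gather*}
X(u_0)=\{(g,v): g\in BV_\#(\R),\ v\in H^1_{\rm loc}(\R^2\setminus F_g;\R^2),\ v=u_0\text{ outside }B_{R_0}\},\\
\F(g,v)=\int_{\Omega_g}Q(E(v))\,dz+\Ha^1(\Gamma_g)+2\Ha^1(\Sigma_g).
\end{gather*}
Here $E(v)=\frac12(Dv+Dv^T)$ and $Q(A)=\frac12\C A:A$, where $\C A=2\mu A+\lambda(\operatorname{tr}A)I$ with $\mu>0$ and $\mu+\lambda>0$. In particular $Q$ is positive definite on symmetric matrices.

Write $\gamma_g=g\sigma$ and $J_g=\sqrt{g^2+g'^2}$. If $\inf g>0$, then $\Gamma_g$ is the simple closed curve obtained by joining the one-sided limits of $\gamma_g$ by segments. Its length is therefore the total variation of the distributional derivative $D\gamma_g$. The cracks contain a radial segment for each angle with $g>g^+$. Hence
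\begin{equation}\label{length}
\Ha^1(\Gamma_g)=|D\gamma_g|([0,2\pi)),\qquad
\Ha^1(\Sigma_g)\ge\sum_{\theta\in[0,2\pi)}\big(g(\theta)-g^+(\theta)\big).
\end{equation}
The absolutely continuous part of $|D\gamma_g|$ is $J_g\,d\theta$, and its mass at a point $\theta$ is $g^+(\theta)-g^-(\theta)$. See \cite[Section 3.2]{AFP} for $BV$ functions of one variable.

If $f>0$ is Lipschitz, then $\Sigma_f=\emptyset$. The counterclockwise unit tangent and the outer unit normal to $F_f$ are $\tau_f=\gamma_f'/J_f$ and $\nu_f=(f\sigma-f'\sigma')/J_f$. Where $f$ is smooth, the curvature $k_f$ is defined by $\tau_f'=-k_fJ_f\nu_f$, so that
\begin{equation}\label{curv}
k_f=\frac{f^2+2f'^2-ff''}{J_f^3},\qquad \tau_f'\cdot\sigma=-k_f f .
\end{equation}

\begin{definition}
A pair $(h,u)\in X(u_0)$ with $h\in C^\infty_\#(\R)$, $0<h<R_0$ and $u\in C^\infty(\overline\Omega_h;\R^2)$ is \emph{critical} if, for some constant $\Lambda$,
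\begin{equation}\label{euler}
\diver\C E(u)=0\ \text{ in }\Omega_h,\qquad
\C E(u)\,\nu_h=0\ \text{ on }\Gamma_h,\qquad
Q(E(u))-k_h=\Lambda\ \text{ on }\Gamma_h .
\end{equation}
\end{definition}

From now on a critical pair $(h,u)$ is fixed, and we drop the subscript $h$ from $\tau,\nu,k,J$. We choose a smooth extension of $u|_{\overline\Omega_h}$ to $\overline B_{R_0}$, still called $u$, and set
\[
S=\C E(u),\qquad W=Q(E(u)),\qquad \eps_0=\tfrac12\min\{\min h,\ R_0-\max h\}.
\]
The letter $C$, and the constants implied by $O(\cdot)$, depend only on these fixed data.

Let $\A$ be the space of $w\in H^1(\Omega_h;\R^2)$ with zero trace on $\partial B_{R_0}$. We use Korn's inequality in the following form (see \cite[Chapter III, Section 3]{DuL}): $\norm{w}_{H^1(\Omega_h)}\le C\norm{E(w)}_{L^2(\Omega_h)}$ for all $w\in\A$. It follows that
\[
\langle w_1,w_2\rangle_\A=\int_{\Omega_h}\C E(w_1):E(w_2)\,dz
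\]
is a scalar product on $\A$ whose norm is equivalent to the $H^1$-norm. We also recall that the trace operator $\A\to L^2(\Gamma_h;\R^2)$ is compact.

\section{Calculation of the second variation}\label{sec:second}

Here we recall the quadratic form of \cite{CJP} and establish the two facts about it that we need. For $\psi\in H^1_\#(\R)$ let
\[
\xi=\psi\,\sigma\cdot\nu=\psi h/J
\]
be the normal component of the radial field $\psi\sigma$, regarded as a function on $\Gamma_h$. The map $\psi\mapsto\xi$ is an isomorphism of $H^1_\#(\R)$ onto $H^1(\Gamma_h)$. Let $u_\psi\in\A$ be the solution of
\begin{equation}\label{upsi}
\langle u_\psi,w\rangle_\A=-\int_{\Gamma_h}\diver_\tau(\xi S)\cdot w\,d\Ha^1\qquad\text{for all }w\in\A,
\end{equation}
where $\diver_\tau(\xi S)=(\partial_\tau(\xi S))\tau$. By the trace theorem, $\norm{u_\psi}_\A\le C\norm{\psi}_{H^1}$. The second variation is the form\footnote{In the arXiv version of \cite{CJP} the display defining this form has $\partial_\nu Q(E(u_\psi))$ in place of $\partial_\nu Q(E(u))$. This is a misprint, as Theorem 3.3 and Sections 4 and 6 of that paper show.}
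\begin{equation}\label{form}
\partial^2\F(h,u)[\psi]=b(\psi)-\norm{u_\psi}_\A^2,\qquad
b(\psi)=\int_{\Gamma_h}|\partial_\tau\xi|^2-(\partial_\nu W+k^2)\,\xi^2\,d\Ha^1 .
\end{equation}

\begin{definition}
The second variation at $(h,u)$ is \emph{positive} if $\partial^2\F(h,u)[\psi]>0$ for every nonzero $\psi\in H^1_\#(\R)$ with $\int h\psi\,d\theta=0$.
\end{definition}

The term $b$ comes from moving the boundary while the displacement is kept equal to $u$. For Lipschitz $f$ with $0<f<R_0$ set
\[
\G(f)=\int_{\Omega_f}W\,dz+\Ha^1(\Gamma_f)+\Lambda|F_f|
=\int_0^{2\pi}\Big(\int_f^{R_0}W(r\sigma)\,r\,dr+\sqrt{f^2+f'^2}+\frac\Lambda2f^2\Big)d\theta .
\]

\begin{lemma}\label{local}
If $\psi$ is periodic and $\eps:=\norm{\psi}_{W^{1,\infty}}\le\eps_0$, then
\[
\G(h+\psi)=\G(h)+\tfrac12b(\psi)+O(\eps\norm{\psi}_{H^1}^2).
\]
\end{lemma}

\begin{proof}
The integrand of $\G$ is a smooth function of $(\theta,f,f')$ for $0<f<R_0$. Its second order Taylor expansion at $(\theta,h,h')$ has a remainder bounded by $C(|\psi|+|\psi'|)^3\le C\eps(\psi^2+\psi'^2)$. It remains to show that the first and second derivatives of $s\mapsto\G(h+s\psi)$ at $0$ are $0$ and $b(\psi)$. All these quantities are continuous in $\psi\in H^1_\#(\R)$, so we may take $\psi$ smooth.

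With $h_s=h+s\psi$, an integration by parts and \eqref{curv} give
\begin{equation}\label{first}
\frac{d}{ds}\G(h_s)=\int_0^{2\pi}\big(k_{h_s}-W(h_s\sigma)+\Lambda\big)\,h_s\psi\,d\theta .
\end{equation}
By \eqref{euler} the bracket vanishes identically at $s=0$. So the first derivative is zero, and for the second we only have to differentiate the bracket. Denote $\partial_s|_{s=0}$ by a dot and write the velocity as $\psi\sigma=\xi\nu+\zeta\tau$. Then
\[
\partial_\tau(\psi\sigma)=(\partial_\tau\xi-k\zeta)\,\nu+(\partial_\tau\zeta+k\xi)\,\tau .
\]
Hence the angle $\alpha$ of the tangent and the length element satisfy $\dot\alpha=k\zeta-\partial_\tau\xi$ and $\dot J/J=\partial_\tau\zeta+k\xi$. Since $k=\alpha'/J$, we get $\dot k=-\partial_\tau^2\xi-k^2\xi+\zeta\,\partial_\tau k$. The derivative of the bracket is therefore
\[
-\partial_\tau^2\xi-(k^2+\partial_\nu W)\,\xi+\zeta\,\partial_\tau(k-W),
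\]
and the last term is zero by \eqref{euler}. Integrating against $h\psi\,d\theta=\xi\,d\Ha^1$ gives $b(\psi)$.
\end{proof}

We close the section by passing from positivity to coercivity.

\begin{lemma}\label{coercive}
If the second variation at $(h,u)$ is positive, there are $c_0,C_0>0$ such that
\[
\partial^2\F(h,u)[\psi]+C_0\Big(\int_0^{2\pi}h\psi\,d\theta\Big)^2\ge c_0\norm{\psi}_{H^1}^2\qquad\text{for all }\psi\in H^1_\#(\R).
\]
\end{lemma}

\begin{proof}
Write $q=\partial^2\F(h,u)$. If the claim fails, there are $\psi_n$ with $\norm{\xi_n}_{H^1(\Gamma_h)}=1$ and
\[
q[\psi_n]+n\Big(\int h\psi_n\,d\theta\Big)^2\le\frac1n .
\]
Along a subsequence $\psi_n\rightharpoonup\psi$ in $H^1$. Since $q[\psi_n]$ is bounded, $\int h\psi\,d\theta=0$.

Now $\xi_n\to\xi$ in $L^2(\Gamma_h)$ and $\diver_\tau(\xi_nS)\rightharpoonup\diver_\tau(\xi S)$ in $L^2(\Gamma_h)$. Also $u_{\psi_n}\rightharpoonup u_\psi$ in $\A$, so the traces converge strongly in $L^2(\Gamma_h)$. Testing the equation \eqref{upsi} for $u_{\psi_n}$ with $u_{\psi_n}$ itself, we find $\norm{u_{\psi_n}}_\A\to\norm{u_\psi}_\A$. Thus $q[\psi_n]-\norm{\xi_n}^2_{H^1(\Gamma_h)}\to q[\psi]-\norm{\xi}^2_{H^1(\Gamma_h)}$, and
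\[
0\ge\lim_{n\to\infty}q[\psi_n]=q[\psi]+\big(1-\norm{\xi}^2_{H^1(\Gamma_h)}\big).
\]
Both terms on the right are nonnegative. The first is positive if $\psi\ne0$ and the second is positive if $\psi=0$, a contradiction.
\end{proof}

\section{\texorpdfstring{$W^{1,\infty}$}{Lipschitz}-local minimality}\label{sec:lip}

This section proves minimality among Lipschitz perturbations of $h$, with the volume constraint replaced by a penalty. We first derive the result from a lower bound for the elastic energy, which is then proved in Lemma \ref{bulk}.

\begin{proposition}\label{lip}
Suppose that the second variation at $(h,u)$ is positive, and let $K=|\Lambda|+1$. There are $\eps_1\in(0,\eps_0]$ and $c_1>0$ such that
\begin{equation}\label{lipineq}
\F(f,v)+K\big||F_f|-|F_h|\big|\ge\F(h,u)+c_1\norm{f-h}_{H^1}^2
\end{equation}
for every $(f,v)\in X(u_0)$ with $f$ Lipschitz and $\norm{f-h}_{W^{1,\infty}}<\eps_1$.
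\end{proposition}

\begin{proof}
It is enough to prove \eqref{lipineq} for $(f+t,v)$ with $t>0$ small, and then let $t\downarrow0$ by monotone convergence. Since $\overline\Omega_{f+t}$ is a compact subset of $\R^2\setminus F_f$, we may therefore assume that $v\in H^1(\Omega_f;\R^2)$.

Put $\psi=f-h$, $\eps=\norm{\psi}_{W^{1,\infty}}$ and $w=v-u$. Then $w$ has zero trace on $\partial B_{R_0}$, and since $Q$ is quadratic,
\[
\F(f,v)+\Lambda|F_f|=\G(f)+\int_{\Omega_f}S:E(w)+Q(E(w))\,dz .
\]
By Lemma \ref{bulk} below, the last integral is at least $-\frac12\norm{u_\psi}_\A^2-C\eps\norm{\psi}_{H^1}^2$. Let $V=|F_f|-|F_h|$. As $\G(h)=\F(h,u)+\Lambda|F_h|$, Lemma \ref{local} and \eqref{form} yield
\[
\F(f,v)+\Lambda V\ge\F(h,u)+\tfrac12\partial^2\F(h,u)[\psi]-C\eps\norm{\psi}_{H^1}^2 .
\]
From $V=\int h\psi\,d\theta+\frac12\int\psi^2\,d\theta$ and $|V|\le C\eps$ we get $(\int h\psi\,d\theta)^2\le C\eps\,(|V|+\norm{\psi}_{H^1}^2)$. Hence, by Lemma \ref{coercive},
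\[
\F(f,v)+(|\Lambda|+C\eps)|V|\ge\F(h,u)+\big(\tfrac12c_0-C\eps\big)\norm{\psi}_{H^1}^2 .
\]
This gives \eqref{lipineq} with $c_1=c_0/4$ if $\eps_1$ is small.
\end{proof}

The remaining estimate rests on the fact that, to first order in $\psi$, the traction of the fixed smooth field $S$ on $\Gamma_{h+\psi}$ is the boundary datum in \eqref{upsi}.

\begin{lemma}\label{bulk}
Let $\psi$ be periodic, with $\eps:=\norm{\psi}_{W^{1,\infty}}$ sufficiently small, and let $f=h+\psi$. For every $w\in H^1(\Omega_f;\R^2)$ with zero trace on $\partial B_{R_0}$,
\[
\int_{\Omega_f}S:E(w)+Q(E(w))\,dz\ge-\tfrac12\norm{u_\psi}_\A^2-C\eps\norm{\psi}_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The quadratic term.} The map
\[
\Phi(r\sigma)=\Big(r+\frac{R_0-r}{R_0-h}\,\psi\Big)\sigma
\]
is bi-Lipschitz from $\overline\Omega_h$ onto $\overline\Omega_f$. It fixes $\partial B_{R_0}$, sends $h\sigma$ to $f\sigma$, and satisfies $|D\Phi-I|\le C\eps$. So $\tilde w=w\circ\Phi$ belongs to $\A$. A change of variables and Korn's inequality on the fixed domain $\Omega_h$ give $\norm{w}_{L^2(\Omega_f)}\le C\norm{\tilde w}_\A$ and
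\begin{equation}\label{quad}
\int_{\Omega_f}Q(E(w))\,dz\ge\int_{\Omega_h}Q(E(\tilde w))-C\eps|D\tilde w|^2\,dz\ge\frac{1-C\eps}{2}\,\norm{\tilde w}_\A^2 .
\end{equation}

\textbf{Step 2: The linear term.} By the divergence theorem,
\begin{equation}\label{parts}
\int_{\Omega_f}S:E(w)\,dz=-\int_{\Omega_f}\diver S\cdot w\,dz-\int_0^{2\pi}T\cdot\tilde w(h\sigma)\,d\theta,
\qquad T=S(f\sigma)(f\sigma-f'\sigma').
\end{equation}
The smooth field $\diver S$ vanishes on $\overline\Omega_h$ together with its gradient. Hence $|\diver S(r\sigma(\theta))|\le C\psi(\theta)^2$ in $\Omega_f$, and the first integral on the right is $O(\eps\norm{\psi}_{L^2}\norm{\tilde w}_\A)$.

To expand $T$, set $Y(r,\theta)=rS(r\sigma)\sigma$ and $Z(r,\theta)=S(r\sigma)\sigma'$. Then $T=Y(f,\theta)-f'Z(f,\theta)$ and $r\diver S=\partial_rY+\partial_\theta Z$. The first two equations in \eqref{euler} say that
\[
\partial_rY=-\partial_\theta Z\quad\text{and}\quad Y=h'Z\qquad\text{at }r=h(\theta).
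\]
With $Y$, $Z$ and their derivatives evaluated at $r=h(\theta)$, Taylor's formula gives
\begin{align*}
T&=Y+\psi\,\partial_rY-(h'+\psi')(Z+\psi\,\partial_rZ)+O(\psi^2)\\
&=-\psi\,\partial_\theta Z-h'\psi\,\partial_rZ-\psi'Z+O(\eps|\psi|)
=-\frac{d}{d\theta}\big[\psi\,Z(h,\theta)\big]+O(\eps|\psi|).
\end{align*}
On $\Gamma_h$ we have $S\nu=0$ and $\sigma'\cdot\tau=h/J$, so $\psi Z=\xi S\tau$. Moreover $S\,\partial_\tau\tau=-kS\nu=0$. Therefore
\[
\frac{d}{d\theta}\big[\psi\,Z(h,\theta)\big]\,d\theta=\partial_\tau(\xi S\tau)\,d\Ha^1=\diver_\tau(\xi S)\,d\Ha^1 .
\]
Inserting this in \eqref{parts}, and using \eqref{upsi} and the trace theorem, we obtain
\begin{equation}\label{lin}
\int_{\Omega_f}S:E(w)\,dz=-\langle u_\psi,\tilde w\rangle_\A+O(\eps\norm{\psi}_{L^2}\norm{\tilde w}_\A).
\end{equation}

\textbf{Step 3: Conclusion.} By \eqref{quad} and \eqref{lin}, the integral in the statement is at least
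\[
\frac{1-C\eps}{2}\,\norm{\tilde w}_\A^2-\big(\norm{u_\psi}_\A+C\eps\norm{\psi}_{H^1}\big)\norm{\tilde w}_\A
\ge-\frac{\big(\norm{u_\psi}_\A+C\eps\norm{\psi}_{H^1}\big)^2}{2(1-C\eps)} .
\]
The claim follows because $\norm{u_\psi}_\A\le C\norm{\psi}_{H^1}$.
\end{proof}

\section{Local minimality}\label{sec:loc}

We now prove the minimality criterion. Inequality \eqref{goal} is \cite[Theorem 5.1]{CJP}. The proof also gives \eqref{goal2}, which is stronger since it takes the cracks into account.

\begin{theorem}\label{main}
Let $(h,u)$ be a critical pair, with $0<h<R_0$, at which the second variation is positive. There are $\delta,c,c'>0$ with the following property. If $(g,v)\in X(u_0)$, $|\Omega_g|=|\Omega_h|$ and $0<d_\Ha(\Gamma_g\cup\Sigma_g,\Gamma_h)\le\delta$, then
\begin{equation}\label{goal}
\F(g,v)>\F(h,u)+c\,|\Omega_g\Delta\Omega_h|^2
\end{equation}
and
\begin{equation}\label{goal2}
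\F(g,v)\ge\F(h,u)+c'\big(\max(g-h)\big)^2 .
\end{equation}
\end{theorem}

The idea is to lower parabolas of a fixed large opening onto the graph of $g-h$. Their envelope has small slope because $g-h$ is small. Where it does not touch the graph it has very negative curvature, and there it saves length. The next lemma makes this precise, and it involves no elasticity.

\begin{lemma}\label{envelope}
Given $K>0$ and $\eps\in(0,\eps_0]$, there is $\delta_0>0$ with the following property. For every $g\in BV_\#(\R)$ with $\sup|g-h|\le\delta_0$ there is a periodic Lipschitz function $f\ge g$ such that $\norm{f-h}_{W^{1,\infty}}<\eps$ and
\begin{equation}\label{gain}
\Ha^1(\Gamma_g)+2\Ha^1(\Sigma_g)\ge\Ha^1(\Gamma_f)+K\big(|F_f|-|F_g|\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: The envelope.} By \eqref{curv} we can fix $M>0$ so large that $k_f\le-K$ at every point where $|f-h|\le\eps_0$, $|f'-h'|\le\eps_0$ and $f''=h''+M$. We then choose $\delta_0$ with $\delta_0+2\sqrt{M\delta_0}<\eps$.

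Let $p(\theta)=M\theta^2/2$. Consider all functions $\chi:\R\to\R$ such that $\chi\ge g-h$ and $\chi-p$ is concave. Let $\psi$ be their pointwise infimum, and set $f=h+\psi$. The constant $\max(g-h)$ belongs to this class, so
\begin{equation}\label{between}
g-h\le\psi\le\max(g-h).
\end{equation}
The function $\psi-p$ is concave, being an infimum of concave functions. The class is invariant under translation by $2\pi$, so $\psi$ is periodic. It follows that $\psi$ is Lipschitz. At a point $\theta$ of differentiability, concavity and \eqref{between} give
\[
-\delta_0\le\psi(\theta+t)\le\delta_0+\psi'(\theta)\,t+\tfrac12Mt^2\qquad\text{for all }t\in\R .
\]
Taking $t=-\psi'(\theta)/M$ we get $|\psi'(\theta)|\le2\sqrt{M\delta_0}$. Hence $\norm{f-h}_{W^{1,\infty}}<\eps$.

The set $U=\{f>g\}$ is open because $g$ is upper semicontinuous. By \eqref{between} it does not contain the maximum points of $g-h$. So, modulo $2\pi$, it is a union of at most countably many disjoint bounded intervals $(a_i,b_i)$, with $f=g$ at their endpoints.

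Each point of $U$ lies inside a short closed interval $I$ on which $\min_I(\psi-p)>\max_I(g-h-p)$. Replacing $\psi-p$ on $I$ by its chord produces a function of the class which is not larger than $\psi$. Hence $\psi-p$ is affine on $I$. We conclude that $f''=h''+M$ on each $(a_i,b_i)$. In particular the restriction of $f$ to $[a_i,b_i]$ is smooth and $k_f\le-K$ there.

\textbf{Step 2: One interval.} Let $(a,b)=(a_i,b_i)$ and put
\[
L_i=|D\gamma_g|((a,b))+\big(g(a)-g(a+)\big)+\big(g(b)-g(b-)\big).
\]
We use the unit tangent $\tau_f$ of $f|_{[a,b]}$ as a test field. Integrating by parts and using \eqref{curv},
\begin{align*}
L_i&\ge\int_{(a,b)}\tau_f\cdot dD\gamma_g+\tau_f(a)\cdot\big(\gamma_g(a+)-\gamma_g(a)\big)+\tau_f(b)\cdot\big(\gamma_g(b)-\gamma_g(b-)\big)\\
&=\tau_f(b)\cdot\gamma_g(b)-\tau_f(a)\cdot\gamma_g(a)+\int_a^bk_f\,fg\,d\theta .
\end{align*}
With $f$ in place of $g$, the last line equals $\int_a^b\tau_f\cdot\gamma_f'\,d\theta=\int_a^bJ_f\,d\theta$. Since $\gamma_f=\gamma_g$ at $a$ and $b$, subtraction gives
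\begin{equation}\label{one}
L_i-\int_a^bJ_f\,d\theta\ge\int_a^b(-k_f)\,f\,(f-g)\,d\theta\ge\frac K2\int_a^b(f^2-g^2)\,d\theta .
\end{equation}

\textbf{Step 3: Summation.} We work modulo $2\pi$ and let $N=\{f=g\}$ be the complement of $U$. At every $\theta$,
\[
\big(g(\theta)-g(\theta+)\big)+\big(g(\theta)-g(\theta-)\big)=|D\gamma_g|(\{\theta\})+2\big(g(\theta)-g^+(\theta)\big),
\]
and both terms on the left are nonnegative. A point of $N$ is the left endpoint of at most one of the intervals and the right endpoint of at most one. So the endpoint terms of all the $L_i$ together are bounded by the atoms of $|D\gamma_g|$ in $N$ plus $2\sum_\theta(g-g^+)$. Furthermore $g'=f'$, and hence $J_g=J_f$, almost everywhere on $N$. By \eqref{length} and \eqref{one},
\[
\Ha^1(\Gamma_g)+2\Ha^1(\Sigma_g)\ge\int_NJ_f\,d\theta+\sum_iL_i\ge\int_0^{2\pi}J_f\,d\theta+\frac K2\int_0^{2\pi}(f^2-g^2)\,d\theta ,
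\]
which is \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K,\eps_1,c_1$ from Proposition \ref{lip}, and take $\delta_0$ from Lemma \ref{envelope} applied with $K$ and $\eps=\eps_1$. Every point $g(\theta)\sigma(\theta)$ belongs to $\Gamma_g\cup\Sigma_g$, and so lies within distance $\delta$ of $\Gamma_h$. The function $r\sigma(\theta)\mapsto r-h(\theta)$ is Lipschitz near $\Gamma_h$ and vanishes on $\Gamma_h$. Hence $\sup|g-h|\le C\delta\le\delta_0$ if $\delta$ is small.

Let $f$ be given by Lemma \ref{envelope}. Since $\Omega_f\subset\Omega_g$, the pair $(f,v)$ is admissible and its elastic energy does not exceed that of $(g,v)$. Moreover $|F_f|\ge|F_g|=|F_h|$. Thus \eqref{gain} and \eqref{lipineq} give
\begin{equation}\label{chain}
\F(g,v)\ge\F(f,v)+K\big||F_f|-|F_h|\big|\ge\F(h,u)+c_1\norm{f-h}_{H^1}^2 .
\end{equation}

We claim that $m:=\max(g-h)$ is positive. Otherwise $g\le h$, and the area constraint forces $g=h$ almost everywhere. Upper semicontinuity then gives $g=h$ everywhere, contrary to $d_\Ha(\Gamma_g\cup\Sigma_g,\Gamma_h)>0$.

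Since $0<m\le\max(f-h)\le C\norm{f-h}_{H^1}$, inequality \eqref{chain} implies \eqref{goal2}. Finally, using the area constraint once more,
\[
|\Omega_g\Delta\Omega_h|=2|F_g\setminus F_h|=\int_0^{2\pi}(g^2-h^2)_+\,d\theta\le4\pi R_0\,m .
\]
As $m>0$, the strict inequality \eqref{goal} follows with $c=\frac12c'(4\pi R_0)^{-2}$.
\end{proof}

\end{document}
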